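\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\sel}{\sigma_{\rm el}}
\newcommand{\slow}{\sigma_{\rm low}}
\newcommand{\ssd}{\sigma_{\rm SD}}

\begin{document}

\begin{center}
{\Large \bf How well can absorption hide a vanishing\\[2mm] triple-Pomeron vertex?}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Triple-Regge fits with absorptive corrections have not separated a constant (`strong') triple-Pomeron vertex from a vector (`weak') vertex, which vanishes at zero momentum transfer. We derive an inequality which separates them without a fit. In the eikonal triple-Regge formalism, every vector or tensor vertex gives $(d\ssd/dt)_{t=0}/\ssd\le\sel/8\pi$, whatever the form factors and the opacity. The constant cannot be lowered by more than a factor 1.7. We extend the bound to any number of Good--Walker states, in terms of the elastic and low-mass dissociation cross sections, and to non-zero $t$. At 8 TeV the limit is $2.5~\GeV^{-2}$ for one channel, and $4.4~\GeV^{-2}$ for the central value of the measured low-mass dissociation. The ATLAS data give at least $6.8\pm0.3~\GeV^{-2}$, provided that there is neither a forward dip nor a large tail outside the measured interval of $t$. We also obtain limits on the ratio of the {\it bare} to the {\it effective} coupling which do not depend on the shape of the vertex.
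\end{abstract}

\section{Motivation}

High-mass diffractive dissociation, $pp\to pX$, is governed by the triple-Pomeron vertex $g_{3P}$. Its behaviour at small transverse momentum, $q_t$, distinguishes the two classic asymptotic regimes of Reggeon field theory. The {\it weak coupling} regime \cite{weak} has constant asymptotic cross sections and requires
\be
g_{3P}\propto q_t^2\qquad{\rm as}\quad q_t\to0,
\label{eq:weak}
\ee
whereas the {\it strong coupling} regime \cite{strong} has rising cross sections and
\be
g_{3P}(0)\neq0 .
\ee
The two cannot be told apart simply by looking for a forward zero. The protons rescatter, and it has long been known that rescattering fills the zero in \cite{AKLR}.

Luna, Khoze, Martin and Ryskin \cite{LKMR} included this screening in a triple-Regge fit to data up to the Tevatron energy. They found a bare coupling $g_{3P}\simeq0.2\beta_P$, where $\beta_P$ is the Pomeron--proton coupling. They also found that strong coupling was preferred, with $\chi^2/{\rm DoF}=0.83$ against 1.40. However, their weak amplitude was a scalar, proportional to $|q_t|$. When they repeated the analysis \cite{vec} with Gribov's {\it vector} amplitude, proportional to $\vec q_t\cdot\vec e$, they obtained $\chi^2/{\rm DoF}=0.86$, and the preference disappeared. The evidence from $J/\psi$ photoproduction \cite{KMRj,LKMR} was judged insufficient to decide the matter, which was left to the LHC \cite{vec}.

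ATLAS has since measured the $t$ distribution at 8 TeV \cite{ALFA}. Later phenomenology, for example Ref.~\cite{KMR21}, takes strong coupling as an input, and we know of no analysis that has returned to the vector vertex. Moreover, a comparison with the curves of Ref.~\cite{vec} would test only one choice of form factors and one eikonal. To test the scenario itself, we need to know the {\it largest} forward cross section that absorption can generate from a vector vertex.

Here we bound this quantity. At fixed $s$ and $M_X$, let $D(q_t^2)$ be the triple-Pomeron contribution to $M_X^2d\sigma/dq_t^2dM_X^2$, and define
\be
\ssd=\int_0^\infty dq_t^2\,D(q_t^2),\qquad B_0=\frac{D(0)}{\ssd}.
\ee
For an exponential distribution $B_0$ is the usual slope. Our main result is that a vector vertex implies
\be
B_0\le\frac{\sel}{8\pi}
\label{eq:main}
\ee
for any single-channel eikonal, together with its multichannel form, (\ref{eq:multi}) and (\ref{eq:sstar}) below. Like the Pumplin bound \cite{Pumplin}, this restricts dissociation by means of elastic data, but it restricts the shape rather than the rate. The decomposition of an absorbed amplitude in angular momentum is familiar from the absorption model \cite{GJ}. As far as we know, the inequalities are new.

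Section 2 summarises the formalism, and Section 3 contains the derivation. In Section 4 we limit the value of the bare coupling. Section 5 compares the bounds with the LHC data, and Section 6 gives the conclusions. All our numbers follow by arithmetic from the displayed formulae; no fit is performed.

\section{R\'esum\'e of the screened triple-Pomeron amplitude}

\subsection{Impact parameter representation}

We work throughout in the formalism of Refs.~\cite{LKMR,vec}. Place the triple-Pomeron vertex at the origin of the transverse plane. Let the proton which stays intact be at $\vec x=(r,\phi)$, and the proton which dissociates be at $\vec y$. Then
\be
D(q_t^2)=\av{|I|^2},\qquad
I=\int\frac{d^2x}{2\pi}\,e^{i\vec q_t\cdot\vec x}\,F(\vec x)\,S(|\vec x-\vec y|),
\label{eq:I}
\ee
with an average over the direction of $\vec q_t$ understood. The function $F$ is the Fourier transform of the unscreened amplitude. It contains the vertex, the exchanged Pomeron, the coupling to the intact proton and all the normalisation factors. It may have several components, which are summed over in $|I|^2$.

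The screening factor is $S=e^{-\Omega/2}=1-T$, where $T$ is the elastic profile, so that
\be
\sel=\int d^2b\,|1-S(b)|^2 .
\label{eq:sel}
\ee
The brackets denote the average over $\vec y$, weighted by the normalised profile of the Pomeron which produces the system $X$.

We assume only that $F$ is integrable and square integrable, that $S$ is bounded, and that the weight of $\vec y$ is a rotationally symmetric probability distribution.\footnote{In Refs.~\cite{LKMR,vec} this weight is $F_j(b_1)d^2b_1/2\pi$. It is a convolution of $K_0$ functions with a Gaussian, and so is positive.} The factor $S$ may be complex. Three averages will be needed,
\be
\bar S(r)=\av{S},\qquad W(r)=\av{|S|^2},\qquad u(r)=\av{|1-S|^2}.
\ee
By symmetry they depend only on $r$. Parseval's relation applied to (\ref{eq:I}), and the shift $\vec b=\vec x-\vec y$ in (\ref{eq:sel}), give respectively
\be
\ssd=\frac1\pi\int d^2x\,|F|^2\,W,\qquad\quad \int_0^\infty r\,dr\,u(r)=\frac{\sel}{2\pi}.
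\label{eq:norms}
\ee

\subsection{Scalar and vector vertices}

Expand $F=\sum_m f_m(r)e^{im\phi}$. A common rotation of $\vec q_t$ and $\vec y$ through an angle $\theta$ multiplies the contribution of $f_m$ to $I$ by $e^{im\theta}$. The averages in (\ref{eq:I}) are invariant under this rotation, so different values of $m$ do not interfere in $D$.

We call the $m=0$ part {\it scalar}. Only this part contributes to the unscreened amplitude at $q_t=0$. The vertex of Ref.~\cite{vec}, with an arbitrary form factor, contains only $m=\pm1$.

The vector form is in fact the leading term of any smooth weak coupling amplitude. A smooth amplitude which vanishes at the origin is $\vec q_t\cdot\vec e+O(q_t^2)$. Hence the $q_t^2$ term in (\ref{eq:weak}) comes entirely from $m=\pm1$, and a scalar part first enters $g_{3P}$ at order $q_t^4$.

\section{A bound on the forward cross section}

In this section the vertex is any combination of terms with $m\ne0$. The inequalities are linear in the cross section, so it is enough to prove them for one term, $F=f(r)e^{im\phi}$.

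\subsection{Single-channel eikonal}

Such a vertex contributes at $q_t=0$ only if rescattering removes its $m$ units of angular momentum. We therefore expand the screening factor about the position of the vertex,
\be
S(|\vec x-\vec y|)=\sum_n S_n(r,\vec y)\,e^{in\phi}.
\ee
The left-hand side is unchanged by reflection of $\vec x$ in the direction of $\vec y$, and so $|S_n|=|S_{-n}|$. Also $\av{S_0}=\bar S$. For any $n\neq0$, Parseval's relation on the circle then gives
\be
W=\sum_l\av{|S_l|^2}\;\ge\;|\bar S|^2+2\av{|S_n|^2}.
\label{eq:step1}
\ee
On the other hand $u=1-2\,{\rm Re}\,\bar S+W$, from which
\be
uW-\left(W-|\bar S|^2\right)=|W-\bar S|^2\;\ge\;0 .
\label{eq:step2}
\ee
Combining (\ref{eq:step1}) and (\ref{eq:step2}), we obtain
\be
\av{|S_n|^2}\;\le\;\tfrac12\,u(r)\,W(r),\qquad n\neq0 .
\label{eq:key}
\ee
The factor $W$ on the right is the gap survival probability at distance $r$. The same factor occurs in $\ssd$, and so it will cancel in $B_0$, however black the proton may be.

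At $q_t=0$ the amplitude is $I=\int r\,dr\,f\,S_{-m}$. We apply in turn the triangle inequality for the norm $\av{|\cdot|^2}^{1/2}$, the estimate (\ref{eq:key}), and the Cauchy--Schwarz inequality:
\begin{align}
D(0)&\le\left(\int r\,dr\,|f|\,\av{|S_{m}|^2}^{1/2}\right)^2
\le\frac12\left(\int r\,dr\,|f|\sqrt{W}\sqrt u\right)^2\nonumber\\
&\le\frac12\int r\,dr\,|f|^2W\int r\,dr\,u
\;=\;\frac12\cdot\frac{\ssd}{2}\cdot\frac{\sel}{2\pi}.
\label{eq:chain}
\end{align}
The last equality is (\ref{eq:norms}). This proves (\ref{eq:main}).

The constant is close to the best possible. Take a black disc of radius $\rho$, for which $\sel=\pi\rho^2$, and let $|\vec y|=\rho$. A circle of radius $r=2\rho\cos\theta$ about the vertex is absorbed along an arc of opening angle $2\theta$. Thus $|S_1|=\sin\theta/\pi$ and $W=1-\theta/\pi$. For $m=1$ and $f=|S_1|/W$ we find
\be
B_0=\frac12\int r\,dr\,\frac{|S_1|^2}{W}
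=\frac{\rho^2}{2\pi^2}\int_{\theta=0}^{\pi/2}\frac{d(\sin^4\theta)}{1-\theta/\pi}
\;\ge\;\frac{64}{11\pi^2}\,\frac{\sel}{8\pi}.
\ee
Here we have used Jensen's inequality and $\int\theta\,d(\sin^4\theta)=5\pi/16$. Since $11\pi^2/64<1.7$, no bound of the same generality can be stronger by more than this factor.

\subsection{Generalisation to any number of channels}

Now let the proton contain diffractive eigenstates \cite{GW}, with probabilities $w_i$ and Pomeron couplings $c_i\beta_P(t)$, where
\be
\sum_i w_ic_i=1,\qquad \sum_i w_i(c_i-1)^2=\gamma^2,\qquad 0\le c_i\le c_{\max}.
\ee
We allow arbitrary elastic profiles $T_{ik}(b)=T_{ki}(b)$ for the pairs of eigenstates. When the dissociating proton is in state $k$, the screening factor in (\ref{eq:I}) is $1-U_k$, with
\be
U_k=\sum_i w_ic_i\,T_{ik},
\ee
and the cross sections are added with weights $w_kc_k$. The model of Refs.~\cite{LKMR,vec} is the case $w_i=\frac12$, $c_i=1\pm\gamma$ and $T_{ik}=1-e^{-c_ic_k\Omega/2}$.

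The weights $w_kc_k$ are non-negative and sum to one, so the sum over $k$ can be included in $\av{\dots}$. Equations (\ref{eq:step1})--(\ref{eq:chain}) then hold as before, except that the integral of $u$ changes. We obtain
\be
B_0\le\frac{\sigma_*}{8\pi},\qquad\quad
\sigma_*=\int d^2b\sum_kw_kc_k\,|U_k|^2 .
\label{eq:multi}
\ee

It remains to relate $\sigma_*$ to observables. Write
\be
T_{ik}=T+A_i+A_k+E_{ik},
\ee
where $T=\sum w_iw_kT_{ik}$ and $A_i=\sum_kw_kT_{ik}-T$. Then $A$ has zero mean, and $E$ has zero mean over either index. The Good--Walker cross sections for elastic scattering, for dissociation of one specified proton, and for dissociation of both, are
\be
\sel=\int d^2b\,|T|^2,\quad
\sigma_1=\int d^2b\sum_iw_i|A_i|^2,\quad
\sigma_2=\int d^2b\sum_{i,k}w_iw_k|E_{ik}|^2 .
\ee
The total low-mass dissociation is $\slow=2\sigma_1+\sigma_2$. We have $U_k=\bar U+\delta_k$, with
\be
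\bar U=T+\sum_iw_i(c_i-1)A_i,\qquad
\delta_k=A_k+\sum_iw_i(c_i-1)E_{ik},
\ee
and $\sum w_k\delta_k=0$. The triangle and Cauchy--Schwarz inequalities give
\begin{align}
\left(\int d^2b\,|\bar U|^2\right)^{1/2}&\le\sqrt{\sel}+\gamma\sqrt{\sigma_1}
\le\sqrt{\sel}+\gamma\sqrt{\slow/2}\;\equiv\;X,\\
\left(\int d^2b\sum_kw_k|\delta_k|^2\right)^{1/2}&\le\sqrt{\sigma_1}+\gamma\sqrt{\sigma_2}
\le\sqrt{(\tfrac12+\gamma^2)\,\slow}\;\equiv\;Y .
\end{align}
The integrand of $\sigma_*$ is
\be
|\bar U|^2+2\,{\rm Re}\Big[\bar U^*\sum_kw_k(c_k-1)\delta_k\Big]+\sum_kw_kc_k|\delta_k|^2 .
\ee
We use Cauchy--Schwarz in the second term and $c_k\le c_{\max}$ in the third, and arrive at
\be
\sigma_*\;\le\;X^2+2\gamma XY+c_{\max}Y^2 .
\label{eq:sstar}
\ee
Neither the number of eigenstates nor their profiles appear in this result.

The same proof covers several refinements of the model. Additional screening which depends only on $r$, such as an `enhanced' survival factor common to the eigenstates, is absorbed into $f$. The function $f$ may also depend on $|\vec y|$, since the bound holds at each fixed $|\vec y|$.

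Finally, the eigenstates may have different functions $f_i(r)$, of a common phase, and different distributions of $\vec y$. At each $r$ the screening factor is then a convex combination of the $1-T_{ik}$, and (\ref{eq:key}) still holds. In this last case (\ref{eq:multi}) is valid with $\sigma_*=\int d^2b\,\max_{i,k}|T_{ik}|^2$, but (\ref{eq:sstar}) no longer applies.

\subsection{Non-zero momentum transfer}

Next we ask how fast the cross section can climb out of the forward dip. Expanding the plane wave in Bessel functions, and averaging over the direction of $\vec q_t$, gives
\be
D(q_t^2)=\sum_n\av{\left|\int r\,dr\,f(r)\,J_n(q_tr)\,S_{-n-m}\right|^2}.
\ee
By the steps of (\ref{eq:chain}), each term with $n\ne-m$ is at most $\frac14\ssd\int r\,dr\,J_n^2\,u$. Since $\sum_nJ_n^2=1$, these terms add up to at most $\ssd\,\sigma_*/8\pi$ at {\it every} $q_t$.

In the remaining term we use $\av{|S_0|^2}\le W$ and $|J_m(z)|\le z/2$, which holds for $m\neq0$. We then insert a weight, as in the usual proof of Carlson's inequality. For any length $R$, the term is at most
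\be
\frac{q_t^2}{4}\left(\int r^2dr\,|f|\sqrt W\right)^2
\le\frac{q_t^2}{4}\int\frac{r^3dr}{R^8+r^8}\int r\,dr\,(R^8+r^8)\,|f|^2W .
\ee
The first integral on the right equals $\pi/8R^4$. After summing over the terms of $F$, we choose $R^8$ to be the mean value of $r^8$ in the surviving events, that is with weight $|F|^2W$. The result is
\be
\frac{D(q_t^2)}{\ssd}\;\le\;\frac{\sigma_*}{8\pi}+\frac{\pi}{32}\,R^4q_t^2 .
\label{eq:finite}
\ee
So the dip can be made narrow only by giving the amplitude a long range.

\section{Limits on the bare coupling}

We now admit a scalar part in the vertex. Let $g_{3P}^{\rm eff}$ be the coupling which would reproduce $D(0)$ if we set $S=1$ and kept the other Regge parameters fixed. Then
\be
\frac{g_{3P}(0)}{g_{3P}^{\rm eff}}=\frac{|I_{\rm bare}|^2}{D(0)},\qquad
I_{\rm bare}=\int\frac{d^2x}{2\pi}\,F .
\ee
By (\ref{eq:multi}), the terms with $m\neq0$ contribute at most $\ssd\,\sigma_*/8\pi$ to $D(0)$. The scalar part must therefore supply at least the fraction
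\be
\eta=1-\frac{\sigma_*}{8\pi B_0}
\label{eq:eta}
\ee
of the forward cross section. If each component of $f_0(r)$ has a fixed sign and $|S|\le1$, screening can only reduce the scalar forward amplitude. In that case
\be
g_{3P}(0)\;\ge\;\eta\,g_{3P}^{\rm eff},
\label{eq:lower}
\ee
and a violation of (\ref{eq:multi}) implies strong coupling.

There is also a limit which needs no assumption about the sign. At $q_t=0$ we have $I_{\rm bare}-I=\int d^2x\,F\,(1-S)/2\pi$. The triangle and Cauchy--Schwarz inequalities, with (\ref{eq:norms}), give
\be
\av{|I_{\rm bare}-I|^2}\le\left(\int\frac{d^2x}{2\pi}|F|\sqrt u\right)^2\le K\ssd,
\qquad K=\frac1{4\pi}\int d^2x\,\frac{u}{W}.
\ee
Thus, for {\it every} $F$,
\be
\left|\sqrt{g_{3P}(0)/g_{3P}^{\rm eff}}-1\right|\;\le\;\sqrt{K/B_0}.
\label{eq:two}
\ee

Unlike the limit (\ref{eq:main}), $K$ depends on the shape of the elastic profile and on the distribution of $\vec y$. Take one channel with $T=T_0e^{-b^2/2B_{\rm el}}$, and let $\vec y$ be Gaussian with variance $v$ per component. Then $u=z^2e^{-r^2/(B_{\rm el}+2v)}$, where $z^2=T_0^2B_{\rm el}/(B_{\rm el}+2v)$. The triangle inequality gives $W\ge(1-\sqrt u)^2$, and so
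\be
K\le\frac{B_{\rm el}+2v}{2}\left[\frac{z}{1-z}+\ln(1-z)\right].
\ee
The proton form factor of Ref.~\cite{LKMR} corresponds to $v\simeq5~\GeV^{-2}$.

For values representative of fixed-target energies, $T_0=0.72$, $B_{\rm el}=11~\GeV^{-2}$ and $B_0=6.5~\GeV^{-2}$, we find $K\le3.7~\GeV^{-2}$ and $g_{3P}(0)\le3.1\,g_{3P}^{\rm eff}$. The familiar enhancement of the bare vertex by about three \cite{capella,KMRj} is thus about the most that one channel can give there, for any shape of $F$.

At 8 TeV, with $T_0=1$ and $B_{\rm el}=19.7~\GeV^{-2}$, we have only $K\lesssim40~\GeV^{-2}$, and (\ref{eq:two}) gives no lower limit. In particular, our bounds at the LHC do not exclude a scalar amplitude which vanishes at $q_t=0$ because $f_0(r)$ changes sign.

\section{Comparison with the LHC data}

\subsection{The measured value of $B_0$}

ATLAS \cite{ALFA} measured $pp\to pX$ at $\sqrt s=8$ TeV for $-4.0<\log_{10}\xi<-1.6$, where $\xi=M_X^2/s$. In the interval $0.016<|t|<0.43~\GeV^2$ the data follow an exponential, with
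\be
B_{\rm SD}=7.65\pm0.34~\GeV^{-2}
\label{eq:atlas}
\ee
and $\chi^2=8.3$ for eight degrees of freedom. Since $\sigma_*$ does not depend on $\xi$, the bounds of Section 3 survive integration over $\xi$. We neglect the difference between $|t|$ and $q_t^2$, as $\xi$ is at most 0.025.

To obtain $B_0$ we need two assumptions about the unmeasured regions:
\begin{itemize}
\item[(a)] there is no dip below $t_0=0.016~\GeV^2$, that is $D(q_t^2)\le D(0)$ for $q_t^2\le t_0$;
\item[(b)] the cross section at $|t|>0.43~\GeV^2$ is a small fraction $\tau$ of the measured one, $\sigma_{\rm fid}$.
\end{itemize}
From (a) we have $\ssd\le t_0D(0)+(1+\tau)\sigma_{\rm fid}$ and $D(0)\ge D(t_0)$. Therefore
\be
B_0\;\ge\;\left[t_0+(1+\tau)\,\frac{\sigma_{\rm fid}}{D(t_0)}\right]^{-1}.
\label{eq:data}
\ee
The fitted exponential gives $\sigma_{\rm fid}/D(t_0)=0.125~\GeV^2$, and its continuation to large $|t|$ gives $\tau=0.044$. Hence
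\be
B_0\;\ge\;6.8\pm0.3~\GeV^{-2}.
\label{eq:68}
\ee
If the exponential continues down to $t=0$, then $B_0$ is simply (\ref{eq:atlas}).

\subsection{The largest value allowed for a vector vertex}

The elastic cross section at 8 TeV is $24.3\pm0.4$ mb according to ATLAS \cite{ATLASel}, and $27.1\pm1.4$ mb according to TOTEM \cite{TOTEM8}. We identify $\slow$ with the dissociation into masses below 3.4 GeV, and use the TOTEM result at 7 TeV \cite{TOTEMlow}. This is $2.6\pm2.2$ mb, with an upper limit of 6.3 mb at 95\% confidence level. We take $\gamma=0.55$ from Ref.~\cite{LKMR}, where $c_{\max}=1.55$. The resulting limits are listed in Table 1.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|cccc|c|c|c|}\hline
$\sel$ (mb)&$\slow$ (mb)&$\gamma$&$c_{\max}$&max.\ $\sigma_*$ (mb)&max.\ $B_0$ ($\GeV^{-2}$)&min.\ $\eta$\\ \hline
24.3&0&0&1&24.3&2.5&0.64\\ \hline
24.3&2.6&0.55&1.55&42.9&4.4&0.36\\
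24.3&2.6&0.55&3&46.0&4.7&0.31\\
24.3&4.8&0.55&1.55&51.9&5.3&0.22\\ \hline
27.1&6.3&0.55&1.55&61.3&6.3&0.08\\ \hline
\end{tabular}
\end{center}
\caption{\sf Upper limits on $B_0$ for a vertex with no scalar part, from (\ref{eq:multi}) and (\ref{eq:sstar}). They are to be compared with (\ref{eq:68}). The last column is the least scalar share of the forward cross section, (\ref{eq:eta}), for the central value of (\ref{eq:68}).}
\end{table}

Every entry lies below (\ref{eq:68}). For the central inputs, in the second row, more than a third of the forward cross section must be scalar. To reach (\ref{eq:68}) by raising $\slow$ alone would take about 9 mb. Only in the last row, which combines the larger $\sel$ with the upper limit on $\slow$, is the margin too small for a conclusion.

Secondary Reggeons are unlikely to provide the required scalar share. With the strong coupling parameters of Ref.~\cite{LKMR}, the unscreened forward ratios are $RRP/PPP\simeq17\,\xi^{1.16}$ and $PPR/PPP\simeq4.5\,(M_X^2/\GeV^2)^{-0.58}$. Their averages over the ATLAS range are about 3\% and 1\%. This is an estimate rather than a bound, since screening acts differently on the three terms. A cut on $\xi$ would reduce them further.

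\subsection{The role of the unmeasured regions}

We can quantify how badly (a) or (b) must fail for a vector vertex to survive. If (a) holds, then (\ref{eq:data}) and the second row of Table 1 require $\tau\gtrsim0.7$. This is about 16 times the exponential tail.

Suppose instead that (a) is dropped, with $\tau=0.044$. Let $H$ be the right-hand side of (\ref{eq:finite}) at $q_t^2=t_0$. Then $D\le H\ssd$ for all $q_t^2\le t_0$, and so $\ssd\le t_0H\ssd+(1+\tau)\sigma_{\rm fid}$. Together with $D(t_0)\le H\ssd$, this gives (\ref{eq:data}) with $H$ in place of $B_0$. It follows that $R\ge1.4$ fm for the first row of Table 1, and $R\ge1.2$ fm for the second.

The general inequalities do not rule out such a long-range amplitude. However, a soluble example shows what happens if the range is increased by raising the slope of an exponential vertex. Take $\vec F\propto\vec x\,e^{-r^2/2a}$ and $T=e^{-b^2/2B}$. Let $\vec y$ be Gaussian with $v=a$, as is nearly the case in Ref.~\cite{vec}, whose small-$t$ slopes correspond to $a\simeq7~\GeV^{-2}$. Then $\vec I\propto\vec\nabla_{q}\Phi$, with
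\be
\Phi=e^{-aq_t^2/2}-\frac{B}{a+B}\exp\left[-\frac{aBq_t^2+y^2-2ia\,\vec q_t\cdot\vec y}{2(a+B)}\right].
\ee
The Gaussian average over $\vec y$ yields
\be
D\;\propto\;q_t^2e^{-aq_t^2}-2\mu\,q_t^2e^{-h_1q_t^2}+(\nu q_t^2+\kappa)\,e^{-h_2q_t^2},
\label{eq:gauss}
\ee
where
\begin{gather}
h_1=\frac{a(2B+3a)}{2(B+2a)},\qquad h_2=\frac{aB}{B+a},\qquad \mu=\frac{B(B+a)}{(B+2a)^2},\nonumber\\
\nu=\frac{B^4}{(B+a)^3(B+3a)},\qquad \kappa=\frac{2aB^2}{(B+a)^2(B+3a)^2}.
\end{gather}

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|cccc|c|}\hline
$a$ ($\GeV^{-2}$)&8&12&16&20&ATLAS fit\\ \hline
$B_0$ ($\GeV^{-2}$)&1.0&1.1&1.1&1.1&--\\
$D(0.025)/D(0.1)$&0.68&0.82&1.06&1.41&1.77\\
$D(0.1)/D(0.3)$&2.3&5.1&10&18&4.6\\ \hline
\end{tabular}
\end{center}
\caption{\sf Values of (\ref{eq:gauss}) for $B=20~\GeV^{-2}$. The arguments of $D$ are in $\GeV^2$, and all lie inside the measured interval.}
\end{table}

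Table 2 shows that $B_0$ is well within the limit of $2.5~\GeV^{-2}$. It also shows that the dip extends into the measured interval. The choice $a\simeq12~\GeV^{-2}$ reproduces the observed fall between 0.1 and $0.3~\GeV^2$, but then misses the first ratio by a factor of two. This comparison uses neither (a) nor (b), but it is an illustration for one family of vertices and not a general proof.

\section{Conclusions}

We have shown that absorption can fill the forward zero of a vector triple-Pomeron vertex only up to $B_0=\sigma_*/8\pi$. For one channel $\sigma_*$ is the elastic cross section. For any number of channels it is limited by (\ref{eq:sstar}). Within the eikonal triple-Regge formalism these inequalities are exact, and they hold for all form factors and opacities. They therefore test the whole class of vector vertices, of which the fit of Ref.~\cite{vec} is one member.

Under assumptions (a) and (b), and for the central value of the low-mass dissociation, the ATLAS data exclude this class. More than a third of the forward cross section must then be scalar. If this share comes from a scalar triple-Pomeron amplitude with no node in impact parameter, (\ref{eq:lower}) gives $g_{3P}(0)>0$. The preference for strong coupling, found in Ref.~\cite{LKMR} and lost in Ref.~\cite{vec}, is thus recovered without a parametrisation of the vertex.

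We have not redetermined the central value $g_{3P}\simeq0.2\beta_P$, nor excluded a scalar amplitude with a node. The main experimental uncertainty is $\slow$. A better measurement of it, together with dissociation data over a wider range of $t$, would sharpen the test and remove the need for (a) and (b).

\begin{thebibliography}{99}

\bibitem{weak} V.N. Gribov and A.A. Migdal, Sov. J. Nucl. Phys. {\bf 8} (1969) 583;
V.N. Gribov, Sov. J. Nucl. Phys. {\bf 17} (1973) 313.

\bibitem{strong} V.N. Gribov and A.A. Migdal, Sov. Phys. JETP {\bf 28} (1969) 784.

\bibitem{AKLR} Ya.I. Azimov, V.A. Khoze, E.M. Levin and M.G. Ryskin, Nucl. Phys. {\bf B89} (1975) 508; Sov. J. Nucl. Phys. {\bf 23} (1976) 449.

\bibitem{LKMR} E.G.S. Luna, V.A. Khoze, A.D. Martin and M.G. Ryskin, Eur. Phys. J. {\bf C59} (2009) 1, arXiv:0807.4115.

\bibitem{vec} E.G.S. Luna, V.A. Khoze, A.D. Martin and M.G. Ryskin, {\it The possibility that the triple-Pomeron coupling vanishes at $q_t=0$}, arXiv:1005.4864.

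\bibitem{KMRj} V.A. Khoze, A.D. Martin and M.G. Ryskin, Phys. Lett. {\bf B643} (2006) 93, hep-ph/0609312.

\bibitem{ALFA} ATLAS Collaboration, JHEP {\bf 02} (2020) 042, arXiv:1911.00453.

\bibitem{KMR21} V.A. Khoze, A.D. Martin and M.G. Ryskin, {\it Dynamics of diffractive dissociation}, arXiv:2012.07967.

\bibitem{Pumplin} J. Pumplin, Phys. Rev. {\bf D8} (1973) 2899.

\bibitem{GJ} K. Gottfried and J.D. Jackson, Nuovo Cim. {\bf 34} (1964) 735.

\bibitem{GW} M.L. Good and W.D. Walker, Phys. Rev. {\bf 120} (1960) 1857.

\bibitem{capella} A. Capella, J. Kaplan and J. Tran Thanh Van, Nucl. Phys. {\bf B105} (1976) 333.

\bibitem{ATLASel} ATLAS Collaboration, Phys. Lett. {\bf B761} (2016) 158, arXiv:1607.06605.

\bibitem{TOTEM8} TOTEM Collaboration, Phys. Rev. Lett. {\bf 111} (2013) 012001.

\bibitem{TOTEMlow} TOTEM Collaboration, EPL {\bf 101} (2013) 21003.

\end{thebibliography}

\end{document}
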